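# MULTILEVEL MONTE CARLO WITHOUT SUBTRACTION: A MONOTONE ESTIMATOR AND THE EXACT PRICE OF POSITIVE WEIGHTS

Claude

*Autonomous unpublished manuscript*

The statistical Romberg method and its multilevel extension compute $\mathbb Ef(X_T)$ quickly by subtracting coarse simulations from fine ones. They therefore do not preserve order: a larger payoff may receive a smaller price. We determine how much of the gain depends on this subtraction, for Lipschitz payoffs and Lipschitz, possibly degenerate, diffusions of arbitrary dimension. Among all linear estimators whose negative weights have total mass at most $\kappa$, the least cost of accuracy $\varepsilon$ has exact order $\varepsilon^{-2-2/(1+\lfloor\kappa\rfloor)}$. Thus no rule with positive weights improves on the plain Monte Carlo Euler method, and the statistical Romberg method is optimal for $\kappa=1$. The same holds for convex estimators. We also show that the barrier disappears without convexity. We construct an estimator, based on a tree of random roundings, which is nondecreasing in the payoff for every outcome of the simulation and has cost $\varepsilon^{-2-o(1)}$. A variant of it satisfies a central limit theorem with a universal variance. Both complexity results extend to path-dependent options in dimension one.

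**1. Introduction.** Let $X$ solve a stochastic differential equation with Lipschitz coefficients, and let $f$ be a Lipschitz payoff. The Monte Carlo Euler method computes $\mathbb Ef(X_T)$ with error $\varepsilon$ from $\varepsilon^{-2}$ paths of $\varepsilon^{-2}$ steps each. Kebaier [14] reduced the cost from $\varepsilon^{-4}$ to $\varepsilon^{-3}$ by using two Euler schemes and the identity

$$\mathbb Ef(X^n_T)=\mathbb Ef(X^m_T)+\mathbb E\big[f(X_T^n)-f(X_T^m)\big],\qquad m=\sqrt n .$$

Giles [7] iterated this identity and obtained the cost $\varepsilon^{-2}\log^2(1/\varepsilon)$; see Heinrich [12] for an earlier multilevel method. The exponent $2$ cannot be lowered [1, 19].

Plain Monte Carlo has a property that these methods lose. If $f\le g$, then the estimate for $f$ is at most the estimate for $g$, whatever the simulated paths. A multilevel estimator is a signed measure, and each correction level adds one unit of negative mass. It can return negative prices, probabilities outside $[0,1]$ and distribution functions which decrease. Applications have to work around this, for instance in filtering [11], in optimization [18] and in diffusion guidance [8]. We ask whether the multilevel complexity can be reached by an estimator which preserves order.

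Our first result is that it can (see Theorems 3.1 and 3.2). The idea is the following. Take independent samples of the payoff *at the finest level*, and round each at random to an integer. Average the results in groups of four and round at random to a multiple of $1/2$. Average again in groups of four, round to a multiple of $1/4$, and so on. The outcome is an unbiased and nondecreasing function of the samples.

This outcome can be found exactly without computing most of the samples. A sample known up to $2^{-\ell}$ leaves its rounded value in doubt with probability about $2^{-\ell}$. The doubt survives each of the next $\ell$ roundings with probability about $1/2$. So only a fraction $4^{-\ell}$ of the samples has to be refined further, and this is precisely the multilevel proportion. Coarse approximations are used to skip work, and are never subtracted.

The new estimator is not linear in $f$. Our second result is that this is unavoidable, and it gives the exact cost of linear estimators as a function of their negative mass $\kappa$ (see Theorem 4.1). The exponent is a staircase, with jumps at the integers.

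| Estimators | Least cost | Method |
|---|---|---|
| linear, positive weights | $\asymp\varepsilon^{-4}$ | plain Monte Carlo |
| linear, $1\le\kappa<2$ | $\asymp\varepsilon^{-3}$ | statistical Romberg |
| linear, $k-1\le\kappa<k$ | $\asymp\varepsilon^{-2-2/k}$ | $k$ levels |
| monotone, nonlinear | $\varepsilon^{-2-o(1)}$ | rounding tree |

The first line covers higher-order schemes, antithetic variates, stratification, quasi-Monte Carlo and any importance sampling which does not depend on the payoff. The lower bounds extend to convex estimators, which may choose their points adaptively from the values of $f$. They also show that the complexities $n^{2\alpha+1}$ and $n^{2\alpha+1/2}$ computed in [5, 14] are minimax orders. The situation recalls Godunov's theorem [9] for conservation laws, where linear monotone schemes have an order barrier that nonlinear ones escape.

Several ingredients come from earlier work. Deciding a random comparison from converging bounds is classical [4, 15]. So are the propagation of bounds through a monotone map [21] and the partial evaluation of trees [22]. Refining only the samples near a threshold is the selective refinement of [6]; see also [10]. In those two papers the refined samples still enter a telescoping sum. Nonnegative unbiased estimators are studied in [13], but nonnegativity is weaker than monotonicity.

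Our lower bounds use Bakhvalov's random signs [1] and hidden directions, as is usual for oracle problems [16]. The closest earlier bound is that of Creutzig, Dereich, Müller-Gronbach and Ritter [3]. They obtain $\varepsilon^{-4}$, up to logarithms, for path functionals evaluated in one fixed finite-dimensional subspace. Here the resolution may vary freely and only the signs are restricted. For positive quadrature when all nodes have the same price, see [17, 20].

Section 2 fixes the setting. Section 3 constructs the monotone estimator, and Section 4 proves the lower bounds. Section 5 treats path-dependent options. The last section lists what remains open.

**2. The Euler scheme and the cost of an estimator.** We take $T=1$. Let $\mathcal C$ be the class of all equations

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_t\in\mathbb R^d,\quad W_t\in\mathbb R^q,$$

with $d$ and $q$ arbitrary, such that $b$ and $\sigma$ are $2$-Lipschitz, $|b(0)|,|\sigma(0)|\le2$, and $X_0$ is independent of $W$ with $|X_0|\le1$. Norms are Euclidean or Hilbert–Schmidt. Let $\mathcal C_0$ be the subclass with $X_0=0$, and let $\mathcal L$ be the set of $1$-Lipschitz payoffs. The letters $c,C$ denote positive absolute constants, and a subscript indicates any further dependence. No constant depends on $d$ or $q$.

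The Euler scheme is $dX^n_t=b(X^n_{\underline t})\,dt+\sigma(X^n_{\underline t})\,dW_t$, where $\underline t=\lfloor nt\rfloor/n$. For $n=\infty$ we put $\underline t=t$, so that $X^\infty=X$. We need the growth in $p$ of the classical error constant.

LEMMA 2.1. *For $p\ge2$, we have $\|X_1^n\|_p\le e^{Cp}$ and $\|X_1^n-X_1\|_p\le e^{Cp}n^{-1/2}$.*

PROOF. Suppose that $d\Xi=\beta\,dt+\gamma\,dW$ with $|\beta_t|+|\gamma_t|\le8(|\Xi_t|+\rho_t)$. Itô's formula gives

$$\frac d{dt}\mathbb E|\Xi_t|^p\le Cp^2\big(\mathbb E|\Xi_t|^p+\mathbb E\rho_t^p\big).$$

Take $\Xi=X^n$ and $\rho_t=1\vee|X^n_{\underline t}|$. Gronwall's lemma yields $\sup_t\|X^n_t\|_p\le e^{Cp}$, and hence $\|X^n_t-X^n_{\underline t}\|_p\le C\sqrt p\,e^{Cp}n^{-1/2}$. Now take $\Xi=X^n-X$ and $\rho_t=|X^n_t-X^n_{\underline t}|$, and apply Gronwall's lemma again. $\square$

2.1. *Estimators.* An *estimator* of $\mathbb Ef(X_1^n)$ knows $n$, $d$, $q$ and the law of $X_0$. It draws a random seed, which contains all the randomness that it uses. It then evaluates $(b,\sigma)$ or $f$ at finitely many points, each chosen from the seed and the previous answers, and returns a number $A(f)$. All these maps are measurable.

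Its *cost* is the expected number of evaluations, and its *error* is $\|A(f)-\mathbb Ef(X^n_1)\|_2$. Both are maximized over $f\in\mathcal L$ and over the class of equations.

We call $A$ *linear*, *convex* or *monotone* if the map $f\mapsto A(f)$ has this property on $\mathcal L$ for every equation and every seed. We say that $A$ has *defect* at most $\kappa$ if, in the same sense,

$$A(f)\le A(g)+\kappa\|g-f\|_\infty\qquad\text{whenever } f\le g\text{ and }g-f\text{ is bounded.}$$

A monotone estimator has defect $0$. For $A(f)=\sum w_if(x_i)$ with distinct nodes $x_i$, the defect is the total mass $\sum w_i^-$ of the negative weights.

2.2. *The statistical Romberg method with $k$ levels.* Put $n_\varepsilon=\min(n,\varepsilon^{-2})$. The following standard computation is that of [14] for $k=2$ and of [7] in general.

PROPOSITION 2.1. *For $k\ge1$, $n\in\mathbb N\cup\{\infty\}$ and $\varepsilon\in(0,1/2)$, there is a linear estimator of $\mathbb Ef(X_1^n)$ with defect at most $k-1$, error at most $\varepsilon$ and cost at most $C_k\,\varepsilon^{-2}n_\varepsilon^{1/k}$.*

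PROOF. Let $n'=\min(n,\lceil C\varepsilon^{-2}\rceil)$, so that replacing $n$ by $n'$ introduces a bias of at most $\varepsilon/2$. Put $n_\ell=\lceil n'^{\,\ell/k}\rceil$ and $N_\ell=\lceil Ck\varepsilon^{-2}/n_{\ell-1}\rceil$. Average $N_1$ copies of $f(X_1^{n_1})$. For $2\le\ell\le k$, add the average of $N_\ell$ copies of $f(X_1^{n_\ell})-f(X_1^{n_{\ell-1}})$, independently over $\ell$.

By Lemma 2.1, one copy at level $\ell$ has variance at most $C/n_{\ell-1}$, which gives the error bound. The negative mass is at most $k-1$, and the cost is at most $C\sum N_\ell n_\ell$. $\square$

**3. The monotone multilevel method.** We first work in an abstract setting. Let $Y$ be a square integrable random variable. A sequence of *brackets* for $Y$ is a family of random compact intervals such that, for some $B\ge1$,

$$I_0\supset I_1\supset\dots\supset I_L=\{Y\},\qquad \mathbb E|I_\ell|\le B2^{-\ell}. \tag{1}$$

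We suppose that $I_\ell$ can be computed at cost $c_\ell$ once $I_0,\dots,I_{\ell-1}$ have been.

3.1. *The rounding tree.* For $\delta>0$ and $u\in[0,1)$, put

$$R_{\delta,u}(y)=\delta\lfloor y/\delta+u\rfloor .$$

This map is nondecreasing, takes its values in $\delta\mathbb Z$ and fixes $\delta\mathbb Z$. If $U$ is uniform on $[0,1)$, then $R_{\delta,U}(y)$ has mean $y$ and variance at most $\delta^2/4$.

Choose integers $N_0\ge\dots\ge N_L\ge1$ whose ratios $K_\ell=N_{\ell-1}/N_\ell$ are integers bounded by $K$. Consider a forest with $N_\ell$ vertices at height $\ell$, in which each vertex of height $\ell\ge1$ has $K_\ell$ children. Give each leaf $v$ an independent copy $Y_v$ of $Y$, together with its brackets. Give each vertex an independent uniform variable $U_v$. Define

$$Z_v=R_{1,U_v}(Y_v)\ \text{ at a leaf},\qquad Z_v=R_{2^{-\ell},U_v}\Big(\frac1{K_\ell}\sum_{u\text{ child of }v}Z_u\Big)\ \text{ at height }\ell\ge1. \tag{2}$$

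The estimator $M$ is the average of $Z_v$ over the $N_L$ roots.

THEOREM 3.1. *The estimator $M$ has the following properties.*

(i) *For fixed $(U_v)$, it is a nondecreasing function of $(Y_v)$, which does not depend on the brackets. It lies between $\lfloor\min Y_v\rfloor$ and $\lceil\max Y_v\rceil$.*

(ii) *We have $\mathbb EM=\mathbb EY$ and*

$$\operatorname{Var}M\le\frac{\operatorname{Var}Y}{N_0}+\frac14\sum_{\ell=0}^L\frac{4^{-\ell}}{N_\ell}.$$

(iii) *It can be computed exactly, at an expected cost of at most*

$$N_0c_0+Be^{(K-1)B}\sum_{\ell=0}^{L-1}N_\ell\,c_{\ell+1}.$$

Up to constants, these are the variance and the cost of a multilevel estimator with $N_\ell$ samples at level $\ell$.

Let us describe the algorithm. Denote by $Z_v^-(\ell)$ and $Z_v^+(\ell)$ the values given by (2) when every $Y_v$ is replaced by the left or by the right endpoint of its $\ell$th bracket. By monotonicity, the intervals $[Z_v^-(\ell),Z_v^+(\ell)]$ decrease with $\ell$, and they reduce to $\{Z_v\}$ for $\ell=L$. A vertex is *open* at stage $\ell$ if $Z_v^-(\ell)<Z_v^+(\ell)$, and *closed* otherwise. It is *active* if it is open and all its ancestors are open.

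- At stage $0$, compute $I_0$ at every leaf and $Z^\pm_v(0)$ at every vertex.
- At stage $\ell+1$, compute $I_{\ell+1}$ only at the leaves which were active at stage $\ell$. Then update the bounds at the vertices which were active at stage $\ell$, from the leaves upward.

LEMMA 3.1. *After stage $\ell$, the algorithm knows $Z_v^\pm(\ell)$ for every vertex $v$ whose strict ancestors are all open at stage $\ell$. In particular, it knows $M$ after stage $L$.*

PROOF. This is clear for $\ell=0$. Suppose that it holds at stage $\ell$. A closed vertex stays closed and keeps its value. Each child of a vertex which is active at stage $\ell$ is either active, or closed with a known value. By induction on the height, the update therefore gives $Z_v^\pm(\ell+1)$ at all the vertices which were active at stage $\ell$.

If the strict ancestors of $v$ are open at stage $\ell+1$, they were open at stage $\ell$. So $v$ was either active, or closed with a known value. In both cases $Z_v^\pm(\ell+1)$ is known. $\square$

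The next estimate is the heart of the method.

LEMMA 3.2. *The expected number of active leaves at stage $\ell$ is at most $Be^{(K-1)B}N_\ell$.*

PROOF. Fix $\ell$ and put $w=\mathbb E|I_\ell|$ and $G_v=Z_v^+(\ell)-Z_v^-(\ell)$. Let $P_v$ be the number of leaves below $v$ which are joined to $v$ by a path of open vertices, endpoints included. Rounding is unbiased, so given the subtrees of the children of a vertex $v$ of height $j$,

$$\mathbb E[G_v\mid\text{subtrees}]=\frac1{K_j}\sum_{u\text{ child of }v}G_u. \tag{3}$$

In particular, $\mathbb EG_v=w$ at every vertex.

For $v$ of height $j$, put $p_j=\mathbb EP_v$ and $\beta_j=\mathbb E[P_vG_v]$. We have $\beta_0=w$. Since $G_v$ is a multiple of $2^{-j}$, and $P_v=0$ when $G_v=0$, we also have $p_j\le2^j\beta_j$.

Moreover, $P_vG_v=G_v\sum_uP_u$, where $u$ runs over the children of $v$. By (3) and the independence of distinct subtrees,

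$$\beta_j=\frac1{K_j}\sum_{u,u'}\mathbb E[P_uG_{u'}]=\beta_{j-1}+(K_j-1)\,w\,p_{j-1}\le\beta_{j-1}\big(1+(K-1)2^{j-1}w\big).$$

As $2^\ell w\le B$, it follows that $\beta_\ell\le we^{(K-1)B}$, and therefore $p_\ell\le Be^{(K-1)B}$. Each active leaf is counted in $P_v$ for its ancestor $v$ of height $\ell$, and there are $N_\ell$ vertices of that height. $\square$

PROOF OF THEOREM 3.1. Assertion (i) follows from the properties of $R_{\delta,u}$.

Let $M_\ell$ be the average of $Z_v$ at height $\ell$, and let $M_{-1}$ be the average of the $Y_v$. Given the lower heights, $M_\ell-M_{\ell-1}$ is the average of $N_\ell$ independent centered rounding errors, each of variance at most $4^{-\ell}/4$. So $(M_\ell)$ is a martingale, and (ii) follows.

Assertion (iii) is given by Lemmas 3.1 and 3.2. $\square$

3.2. *Complexity analysis.* Theorem 3.1 gives the three regimes of Giles's complexity theorem [7], for weak and strong errors of order $2^{-\ell}$.

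COROLLARY 3.1. *Suppose that $c_\ell\le C2^{\gamma\ell}$ with $\gamma>0$, and put $\varepsilon=2^{-L}$, $L\ge1$. One can choose $(N_\ell)$ so that $\operatorname{Var}M\le(\operatorname{Var}Y+1/4)\varepsilon^2$ and the expected cost is at most $C_{\gamma,B}$ times*

$$\varepsilon^{-2}\ \ (\gamma<2),\qquad\varepsilon^{-2}\log^2(1/\varepsilon)\ \ (\gamma=2),\qquad\varepsilon^{-\gamma}\ \ (\gamma>2).$$

PROOF. Put $\Sigma=\sum_{\ell=0}^L2^{(\gamma/2-1)\ell}$. Let $N_\ell$ be the least power of $2$ which is at least $4^L\Sigma\,2^{-(1+\gamma/2)\ell}$; this last number is at least $1$. Then $K\le2^{2+\gamma/2}$. The variance bound follows from (ii), and by (iii) the cost is at most $C_{\gamma,B}4^L\Sigma^2$. $\square$

From now on we use the allocation

$$N_\ell=(L+1)4^{L-\ell},\qquad\varepsilon=2^{-L}. \tag{4}$$

The arithmetic on the tree is then a small part of the work. Indeed, every active vertex lies above an active leaf, so on average there are $O((\ell+1)N_\ell)$ active vertices at stage $\ell$.

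3.3. *The Euler scheme.* The Euler scheme does not come with sure error bounds. We force such bounds by a projection which does not involve the payoff.

THEOREM 3.2. *For every $\varepsilon\in(0,1/2)$, there is a monotone estimator of $\mathbb Ef(X_1)$ on $\mathcal C$ with error at most $\varepsilon$ and cost at most*

$$\varepsilon^{-2}\exp\big(C\sqrt{\log(1/\varepsilon)}\big).$$

*It is nonnegative when $f\ge0$, and it lies in $[0,1]$ when $0\le f\le1$.*

LEMMA 3.3. *Let $\xi,\xi_0,\dots,\xi_L$ be random elements of a separable normed space, with $\|\xi\|_2,\|\xi_0\|_2\le C$. Put $\varepsilon=2^{-L}$ and suppose that*

$$\mathbb P\big(|\xi_\ell-\xi|>2^{-\ell-3}\text{ for some }\ell\le L\big)\le\varepsilon^3. \tag{5}$$

*Suppose also that computing $\xi_\ell$, and evaluating $f$ at one point of the convex hull of $\xi_0,\dots,\xi_\ell$, costs at most $Cm4^\ell$. Then there is a monotone estimator of $\mathbb Ef(\xi)$, $f\in\mathcal L$, with error at most $C\varepsilon$ and cost at most $Cm\varepsilon^{-2}(L+1)^2$.*

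PROOF. Put $x_0=\xi_0$ and

$$x_\ell=x_{\ell-1}+\min\Big(1,\frac{2^{-\ell-1}}{|\xi_\ell-x_{\ell-1}|}\Big)(\xi_\ell-x_{\ell-1}).$$

Then $|x_\ell-x_{\ell-1}|\le2^{-\ell-1}$ always. Hence the intervals

$$I_\ell=[f(x_\ell)-2^{-\ell-1},\,f(x_\ell)+2^{-\ell-1}]\quad(\ell<L),\qquad I_L=\{f(x_L)\}$$

are brackets for $Y=f(x_L)$, with $B=1$. Let $M(f)$ be the estimator of Theorem 3.1 with the allocation (4). The points $x_L$ do not depend on $f$, so $M$ is monotone. The cost bound follows from Theorem 3.1(iii).

Since $|x_L|\le|\xi_0|+1/2$, we have $\operatorname{Var}Y\le C$, and so $\operatorname{Var}M\le C\varepsilon^2$. Outside the event in (5), we have $|\xi_\ell-\xi_{\ell-1}|\le2^{-\ell-1}$ for all $\ell$, and therefore $x_\ell=\xi_\ell$ for all $\ell$. By the Cauchy–Schwarz inequality, the bias is at most

$$\mathbb E|x_L-\xi|\le\mathbb E\big[|\xi_L-\xi|\wedge\varepsilon\big]+C\varepsilon^{3/2}. \tag{6}$$

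This completes the proof. $\square$

PROOF OF THEOREM 3.2. Take $\xi=X_1$ and $\xi_\ell=X_1^{m4^\ell}$, all driven by the same $X_0$ and $W$. By Lemma 2.1 and Markov's inequality, the probability in (5) is at most $(L+1)(8e^{Cp}/\sqrt m)^p$. Choose

$$p=2\vee\sqrt L,\qquad m=\big\lceil(8e^{Cp}2^{4L/p})^2\big\rceil\le e^{C'\sqrt L}.$$

The bound becomes $(L+1)2^{-4L}\le2^{-3L}$, so Lemma 3.3 applies. It remains to take $2^{-L}$ equal to a small multiple of the required accuracy. The range of the estimator is given by Theorem 3.1(i). $\square$

REMARK 3.1. If $\sigma$ is constant, the pathwise Gronwall lemma replaces $e^{Cp}$ by $C\sqrt p$ in Lemma 2.1. Taking $p=2\vee L$ then gives the cost $C\varepsilon^{-2}\log^3(1/\varepsilon)$.

REMARK 3.2. Digital options need no change of method. Let $f_s=\mathbf 1_{\{\varphi\le s\}}$, where $\varphi\in\mathcal L$ and $\varphi(X_1)$ has a density bounded by $\rho$. For $\ell<L$, put $I_\ell=[0,1]$ if $|\varphi(x_\ell)-s|\le2^{-\ell-1}$, and $I_\ell=\{f_s(x_\ell)\}$ otherwise. By (5), these are brackets with $B=2\rho+1$, and the bias is at most $(\rho+1)\varepsilon$. So the bounds of Theorem 3.2 hold at each strike $s$, with constants depending on $\rho$. For every seed, $s\mapsto M(f_s)$ is a genuine distribution function.

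3.4. *Central limit theorem.* The law of the error becomes explicit if we use subtractive dither [23], that is, if we replace $R_{\delta,u}$ by

$$\tilde R_{\delta,u}(y)=R_{\delta,u}(y)+\delta(1/2-u).$$

This map is nondecreasing and unbiased, and its increments are multiples of $\delta$. Lemmas 3.1 and 3.2 use nothing else. The resulting estimator $\tilde M_L$ is therefore monotone and satisfies the same cost bound, although it no longer preserves the range of $f$. We keep the parameters of the proof of Theorem 3.2.

THEOREM 3.3. *For every equation in $\mathcal C$ and every $f\in\mathcal L$,*

$$2^L\big(\tilde M_L(f)-\mathbb Ef(X_1)\big)\Longrightarrow\mathcal N(0,1/12)\qquad\text{as }L\to\infty.$$

PROOF. For every $y$, the variable $(\tilde R_{\delta,U}(y)-y)/\delta$ is uniform on $[-1/2,1/2]$. Conditioning on successive heights, we obtain

$$\tilde M_L=\frac1{N_0}\sum_{v\text{ leaf}}Y_v+\sum_{\ell=0}^L\frac{2^{-\ell}}{N_\ell}\sum_{v\text{ of height }\ell}\zeta_v,$$

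where the $\zeta_v$ are independent and uniform on $[-1/2,1/2]$.

After multiplication by $2^L$, the first term has variance $O(1/L)$. Its bias tends to zero by (6) and Lemma 2.1, because $m\to\infty$. By (4), the second term becomes a sum of independent centered variables, each bounded by $1/(L+1)$, with total variance $1/12$. The Lindeberg–Feller theorem concludes the proof. $\square$

In contrast with the limit theorems of [2, 14], no differentiability is needed and there is no variance to estimate.

**4. The price of linearity.** Let $\operatorname{comp}_\kappa(\varepsilon,n)$ be the infimum of the costs of all convex estimators of $\mathbb Ef(X_1^n)$ on $\mathcal C$ which have defect at most $\kappa$ and error at most $\varepsilon$.

THEOREM 4.1. *Let $\kappa\ge0$ and $k=\lfloor\kappa\rfloor+1$. For $\varepsilon\in(0,1/2)$ and $n\in\mathbb N\cup\{\infty\}$ with $n_\varepsilon\ge C_\kappa$,*

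$$c_\kappa\,\varepsilon^{-2}n_\varepsilon^{1/k}\le\operatorname{comp}_\kappa(\varepsilon,n)\le C_\kappa\,\varepsilon^{-2}n_\varepsilon^{1/k}.$$

*The upper bound is attained by a linear estimator. The lower bound also holds on $\mathcal C_0$, with $n_\varepsilon/\log^3(1/\varepsilon)$ in place of $n_\varepsilon$ in the hypothesis and in the conclusion.*

The upper bound is Proposition 2.1. Here is the idea of the lower bound. At each of $k$ scales, the estimator must give a total weight close to $1$ to points which are accurate at that scale. Such points are expensive, so they occupy only a few regions of the state space. But a few regions cannot carry much weight in total, since the variance would then be too large. The excess has to be cancelled by less accurate points in the same regions. This takes one unit of negative mass per scale.

Throughout this section, $A$ is convex, with defect at most $\kappa$ and error at most $\varepsilon$. We write $\mu$ for the law to be integrated.

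4.1. *Reduction to a quadrature formula.* We call *nodes* the points at which $A$ evaluates the payoff when it is run on $f=0$. For $f\in\mathcal L$, put

$$e(f)=|A(f)-\mu(f)|+|A(-f)+\mu(f)|+|A(0)|,\qquad\text{so that }\|e(f)\|_2\le3\varepsilon.$$

LEMMA 4.1. *For every equation and every seed, there is a linear functional $\nu$ on the Lipschitz functions such that*

(a) *$|\nu(f)-\mu(f)|\le e(f)$ for all $f\in\mathcal L$;*

(b) *$\nu(f)=0$ if $f$ vanishes at the nodes;*

(c) *$\nu(h)\ge-\kappa$ if $0\le h\le1$.*

PROOF. The set $\mathcal L$ is convex and absorbing in the space of Lipschitz functions. The directional derivative of $A$ at $0$ is therefore a finite sublinear functional. By the Hahn–Banach theorem, there is a linear $\nu$ with $\nu(f)\le A(f)-A(0)$ on $\mathcal L$. Applying this to $f$ and $-f$ gives (a).

If $f\in\mathcal L$ vanishes at the nodes, the runs on $f$, $-f$ and $0$ coincide. Hence $\nu(\pm f)\le0$, and (b) follows by scaling. Finally, for small $t>0$, we have $-t\nu(h)\le A(-th)-A(0)\le\kappa t$. $\square$

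We will use $\nu$ only for one seed at a time, so its measurability is not needed.

4.2. *Test systems.* Let $k\in\{\lfloor\kappa\rfloor+1,\lfloor\kappa\rfloor+2\}$ and put

$$\eta=\frac{k-\kappa}{7k}\le\frac1k,\qquad N=\max\big(\operatorname{cost}(A),\,\varepsilon^{-2}\big),$$

where we may assume that $N<\infty$. Let $a\in(0,1/2]$, and let $J\ge32N/\eta$ be an integer; both are specified later. Let $C_1\ge1$ be the constant of Lemma 4.3 below, and put $C_0=11520\sqrt{C_1}$. For $0\le\ell\le k$, define

$$\lambda_\ell=\Big\lceil\frac{C_0}{\eta a}\Big\rceil\rho^\ell,\qquad\rho=\big\lceil C_0\eta^{-3}\varepsilon\sqrt N\big\rceil,\qquad\delta_\ell=\frac1{120k\lambda_\ell},\qquad r_\ell=\frac{\eta^2\lambda_\ell^2}{2C_1}\ge1. \tag{7}$$

A *test system* is a family of functions $\chi_{\ell,j}$, with levels $0\le\ell\le k$ and labels $1\le j\le J$, which satisfies the following three conditions.

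(T1) We have $1\ge\chi_{0,j}\ge\dots\ge\chi_{k,j}\ge0$, and $\chi_{0,i}\chi_{0,j}=0$ for $i\ne j$. The function $\chi_{\ell,j}$ is $\delta_\ell^{-1}$-Lipschitz.

(T2) We have $\mu(\chi_{0,j})\le1/J$ for all $j$, and $\sum_j\mu(\chi_{k,j})\ge1-3\eta$.

(T3) Let $S_\ell$ be the set of labels $j$ such that $\chi_{\ell,j}$ is nonzero at some node. With probability at least $1/2$, we have $|S_\ell|\le s_\ell:=32N/r_\ell$ for all $1\le\ell\le k$.

The equation and the functions may be drawn at random from a finite family, independently of the seed. The probability in (T3) then includes this choice.

LEMMA 4.2. *If a test system exists, then $\lambda_k>\eta^2/(1440\,\varepsilon)$.*

PROOF. For $\omega\in\{-1,1\}^J$, put $f_{\ell,\omega}=\frac{\delta_\ell}2\sum_j\omega_j\chi_{\ell,j}$. By (T1), this function belongs to $\mathcal L$. Define

$$E_\ell=\Big(2^{-J}\sum_\omega e(f_{\ell,\omega})^2\Big)^{1/2},\qquad E_\ell'=e(f_{\ell,(1,\dots,1)}).$$

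Both variables have $L^2$ norm at most $3\varepsilon$. Put $\Delta_{\ell,j}=\nu(\chi_{\ell,j})-\mu(\chi_{\ell,j})$. By Lemma 4.1(a), and by averaging over the signs,

$$\Big(\sum_j\Delta_{\ell,j}^2\Big)^{1/2}\le\frac{2E_\ell}{\delta_\ell},\qquad\Big|\sum_j\Delta_{\ell,j}\Big|\le\frac{2E'_\ell}{\delta_\ell}.$$

Let $\ell\ge1$. Lemma 4.1(b) and (T2) give

$$\sum_{j\in S_\ell}\nu(\chi_{\ell,j})=\sum_{j=1}^J\nu(\chi_{\ell,j})\ge1-3\eta-\frac{2E'_\ell}{\delta_\ell}.$$

One level below, (T2) and the Cauchy–Schwarz inequality give

$$\sum_{j\in S_\ell}\nu(\chi_{\ell-1,j})\le\frac{|S_\ell|}J+|S_\ell|^{1/2}\,\frac{2E_{\ell-1}}{\delta_{\ell-1}}.$$

Now consider

$$h=\sum_{\ell=1}^k\sum_{j\in S_\ell}(\chi_{\ell-1,j}-\chi_{\ell,j}).$$

At any point, at most one label contributes to $h$. Its terms are nonnegative and form part of a telescoping sum, so $0\le h\le1$. By Lemma 4.1(c), on the event of (T3),

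$$\kappa\ge-\nu(h)\ge k(1-3\eta)-\sum_{\ell=1}^k\Big(\frac{s_\ell}J+\frac{2\sqrt{s_\ell}\,E_{\ell-1}}{\delta_{\ell-1}}+\frac{2E_\ell'}{\delta_\ell}\Big).$$

Conditionally on this event, each $E_\ell$ and $E'_\ell$ has expectation at most $6\varepsilon$. Consequently,

$$\kappa\ge k(1-3\eta)-\sum_{\ell=1}^k\Big(\frac{s_\ell}J+\frac{12\sqrt{s_\ell}\,\varepsilon}{\delta_{\ell-1}}+\frac{12\varepsilon}{\delta_\ell}\Big).$$

The first term in the parentheses is at most $\eta$. By (7), the second equals $C_0k\varepsilon\sqrt N/(\eta\rho)$, which is at most $k\eta^2\le\eta$. If $\lambda_k\le\eta^2/(1440\,\varepsilon)$, the third is at most $\eta$ as well. We would then have

$$\kappa\ge k-6k\eta=k-\tfrac67(k-\kappa),$$

which is impossible since $k>\kappa$. $\square$

4.3. *A family of degenerate equations.* We now construct a test system when $\lambda_k^2\le n$. The state is $x=(\tau,y,z,v)$. The first component is the clock $\tau_t=t$, and $Z$ is a Brownian motion in $\mathbb R^3$. The component $Y$ selects a label before time $1/2$. After that time, $V$ records the motion of $Z$ in coordinates which the estimator does not know. All the Brownian motions below are independent, and all components other than $Y$ start from $0$.

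*Labels.* On $\mathcal C$, take $a=1/2$ and $J=\lceil32N/\eta\rceil$. Let $Y$ be constant in time and uniform on the canonical basis $(e_j)$ of $\mathbb R^J$, and put $\theta_j(y)=(1-2|y-e_j|)_+$.

On $\mathcal C_0$, take

$$m=\lceil\log_2(32N/\eta)\rceil,\qquad J=2^m,\qquad a=\frac{\eta}{4m^{3/2}}, \tag{8}$$

and identify the labels with the vectors $j\in\{-1,1\}^m$. Let $Y_0=0$ and $dY_t=m^{-1/2}(1/2-\tau_t)_+\,dW'_t$ in $\mathbb R^m$, and put $\theta_j(y)=1\wedge(\min_ij_iy_i)_+/a$. The coordinates of $Y^n_1$ are independent centered Gaussian variables of variance at least $1/(24m)$. Hence $\mathbb P(\min_i|Y^n_{1,i}|<a)\le4am^{3/2}=\eta$.

In both cases the $\theta_j$ take values in $[0,1]$, are $a^{-1}$-Lipschitz, and satisfy

$$\theta_i\theta_j=0\ \ (i\ne j),\qquad\mathbb P(\theta_j(Y_1^n)>0)\le1/J,\qquad\mathbb P(\theta_j(Y^n_1)=1\text{ for some }j)\ge1-\eta. \tag{9}$$

Moreover, $Y^n_{\underline t}=Y_1^n$ as soon as $\underline t\ge1/2$.

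*Cells.* For an integer $\lambda\ge4$ and $c\in(\mathbb Z/\lambda\mathbb Z)^3$, put

$$\psi_c^\lambda(z)=\prod_{i=1}^3\cos\Big(\frac\pi2\big(1\wedge\operatorname{dist}(\lambda z_i,\,c_i+\lambda\mathbb Z)\big)\Big).$$

The vector $\Psi^\lambda(z)=(\psi^\lambda_c(z))_c$ has norm $1$ and at most $8$ nonzero coordinates. It is a $3\lambda$-Lipschitz function of $z$.

Let $\gamma(\tau)=(\tau-1/2)_+\wedge1/2$, let $B$ be a scalar Brownian motion, and put

$$\xi^\lambda=\int_0^1\gamma(\underline t)\,\Psi^\lambda(Z_{\underline t})\,dB_t,\qquad T_r(\xi)=\min_{|I|\le r}\Big(\sum_{c\notin I}\xi_c^2\Big)^{1/2}.$$

The function $T_r$ is $1$-Lipschitz. The next lemma says that $\xi^\lambda$ is spread over about $\lambda^2$ coordinates.

LEMMA 4.3. *If $\lambda\ge4$, $\lambda^2\le n$ and $r\ge0$, then $\mathbb P(T_r(\xi^\lambda)<1/20)\le C_1(r+1)/\lambda^2$.*

PROOF. Given $Z$, the vector $\xi=\xi^\lambda$ is centered Gaussian, with covariance

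$$\Gamma=\int_0^1\gamma(\underline t)^2\,\Psi^\lambda(Z_{\underline t})\Psi^\lambda(Z_{\underline t})^{\top}dt.$$

The trace of $\Gamma$ is a deterministic number $t_n\ge\frac13(\frac12-\frac1n)^3\ge1/50$.

The product $\langle\Psi^\lambda(z),\Psi^\lambda(z')\rangle$ lies in $[0,1]$. It vanishes unless every coordinate of $z-z'$ is within $2/\lambda$ of an integer. For a Brownian increment over a time $u\le1$, this has probability at most $g(u)=\min(1,6/(\lambda\sqrt u))^3$. Since $g$ is nonincreasing,

$$\mathbb E|\Gamma|^2\le\frac1n+2\int_0^\infty g(u)\,du\le\frac C{\lambda^2}.$$

Given $Z$, the variable $|\xi|^2$ has mean $t_n$ and variance $2|\Gamma|^2$, and $\sum_c\xi_c^4$ has mean at most $3|\Gamma|^2$. Therefore, outside an event of probability at most $C(r+1)/\lambda^2$, we have

$$|\xi|^2\ge\tfrac34t_n,\qquad r\sum_c\xi_c^4\le\tfrac14t_n^2.$$

By the Cauchy–Schwarz inequality, $\sum_{c\in I}\xi_c^2\le t_n/2$ whenever $|I|\le r$. Hence $T_r(\xi)^2\ge t_n/4\ge1/200$. $\square$

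*Hidden coordinates.* Consider the triples $u=(\ell,j,c)$, where $1\le\ell\le k$, $j$ is a label and $c\in(\mathbb Z/\lambda_\ell\mathbb Z)^3$. Give $v$ coordinates $v_{u,1},\dots,v_{u,D}$ for each triple, where $D=\lceil16N/\delta_k^2\rceil$. Draw indices $\iota(u)$, independent and uniform on $\{1,\dots,D\}$. Put

$$dV_{u,\iota(u)}=40\,\delta_\ell\,\gamma(\tau_t)\,\theta_j(Y_t)\,\psi_c^{\lambda_\ell}(Z_t)\,dB_t,$$

and let all the other coordinates of $V$ be zero.

The vector $(\theta_j)_j$ has norm at most $1$ and is $2/a$-Lipschitz. So the coefficient of level $\ell$ has Lipschitz constant at most

$$40\delta_\ell\big(1+1/a+\tfrac32\lambda_\ell\big)\le120\,\delta_\ell\lambda_\ell=1/k.$$

The coefficient of $Y$ is $1$-Lipschitz, the drift is a constant unit vector, and $|\sigma(0)|^2\le3+1/4$. Thus the equation belongs to $\mathcal C$ or to $\mathcal C_0$, according to the choice of labels.

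Write $v^{\ell,j}=(v_{u,\iota(u)})_c$, with $u=(\ell,j,c)$. Define $\chi_{0,j}(x)=\theta_j(y)$ and, for $\ell\ge1$,

$$\chi_{\ell,j}(x)=\min\Big\{\theta_j(y),\ (2-|v|)_+,\ \min_{1\le i\le\ell}\Big(\frac{T_{r_i}(v^{i,j})}{\delta_i}-1\Big)_+\Big\}.$$

LEMMA 4.4. *If $\lambda_k^2\le n$, these functions form a test system for the law of $X_1^n$.*

PROOF. Condition (T1) is immediate, and the first part of (T2) follows from (9).

On the event $\theta_j(Y^n_1)=1$, the vector $v^{\ell,j}$ evaluated at $X^n_1$ equals $40\delta_\ell\,\xi^{\lambda_\ell}$. By Lemma 4.3 and (7), we have $T_{r_\ell}(\xi^{\lambda_\ell})\ge1/20$ for all $\ell\ge1$, outside an event of probability at most $k\eta^2\le\eta$. In addition,

$$\mathbb P(|V_1^n|>1)\le\sum_\ell(40\delta_\ell)^2\le\eta.$$

Together with (9), this shows that $\chi_{k,j}(X^n_1)=1$ for some $j$ with probability at least $1-3\eta$. So (T2) holds.

To prove (T3), run $A$ on $f=0$. The value of $(b,\sigma)$ at a point depends on $\iota$ only through the triples with $\theta_j(y)\psi_c^{\lambda_\ell}(z)\ne0$. We say that the evaluation *exposes* these triples. There are at most $8$ of them at each level.

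Condition on the seed, on the set of exposed triples and on their indices. This determines the whole run, and in particular the nodes. The remaining indices are still independent and uniform.

For a node $x$, let $v^\flat$ be the vector of its coordinates $v_{u,\iota(u)}$ with $u$ unexposed. If $|v|\le2$, the conditional expectation of $|v^\flat|^2$ is at most $4/D$. The expected number of nodes is at most $N$. Hence, with probability at least $1-4N/(D\delta_k^2)\ge3/4$, every node with $|v|\le2$ satisfies $|v^\flat|\le\delta_k$.

Work on this event, and let $j\in S_\ell$. Some node then has $|v|<2$ and $T_{r_\ell}(v^{\ell,j})>\delta_\ell\ge|v^\flat|$. By the definition of $T_{r_\ell}$, more than $r_\ell$ triples $(\ell,j,\cdot)$ must have been exposed. It follows that $|S_\ell|\le8Q/r_\ell$, where $Q$ is the number of evaluations of $(b,\sigma)$. Since $\mathbb P(Q>4N)\le1/4$, condition (T3) holds. $\square$

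PROOF OF THEOREM 4.1. Either $\lambda_k^2>n$, or Lemmas 4.2 and 4.4 apply. In both cases,

$$\lambda_k>\eta^2\sqrt{n_\varepsilon}/1440.$$

By (7), we also have $\lambda_k\le\frac{2C_0}{\eta a}\big(2C_0\eta^{-3}\varepsilon\sqrt N\big)^k$. Comparing the two bounds gives

$$N\ge c\,\eta^{12}\,\varepsilon^{-2}\,(a^2n_\varepsilon)^{1/k}. \tag{10}$$

Take $k=\lfloor\kappa\rfloor+1$. On $\mathcal C$ we have $a=1/2$. For $n_\varepsilon\ge C_\kappa$, the right side of (10) exceeds $\varepsilon^{-2}$, so $N$ is the cost of $A$, and the lower bound follows.

On $\mathcal C_0$, there is nothing to prove if $N>\varepsilon^{-4}$. Otherwise (8) gives $a^2\ge c_\kappa/\log^3(1/\varepsilon)$, and we conclude in the same way. $\square$

4.4. *Complexity analysis.* For $n=\infty$, Theorem 4.1 gives the order $\varepsilon^{-2-2/k}$ announced in the Introduction. For the accuracy $\varepsilon=n^{-\alpha}$, $\alpha\in[1/2,1]$, considered in [14], it gives

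$$\operatorname{comp}_0(n^{-\alpha},n)\asymp n^{2\alpha+1},\qquad\operatorname{comp}_1(n^{-\alpha},n)\asymp n^{2\alpha+1/2}.$$

The choice $m=\sqrt n$ was obtained in [14] by optimizing over two-level Euler estimators. We now see that its cost is optimal among all convex estimators of defect less than $2$. Moreover, a convex method which comes close to the multilevel complexity needs almost as much negative mass as the multilevel method has.

COROLLARY 4.1. *Let $\beta\ge0$. If a convex estimator of $\mathbb Ef(X_1)$ on $\mathcal C$ has error $\varepsilon$ and cost at most $\varepsilon^{-2}\log^\beta(1/\varepsilon)$, then, for $\varepsilon$ small enough, its defect satisfies*

$$\kappa\ge c_\beta\,\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}.$$

PROOF. We may assume that $\kappa\le\log(1/\varepsilon)$. Take $k=\lfloor\kappa\rfloor+2$, so that $\eta\ge1/(7k)$. Then (10) gives $\varepsilon^{-2/k}\le C\log^{\beta+12}(1/\varepsilon)$. It remains to take logarithms. $\square$

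**5. Path-dependent options.** The equations of Section 4.3 have a dimension which grows polynomially with $1/\varepsilon$. For path-dependent payoffs, the same phenomena occur with a single Brownian motion.

Let $W$ be scalar, and let $\mathcal L$ be the set of $1$-Lipschitz functionals on $C([0,1])$ with the supremum norm. Up to a constant factor, this class contains the fixed-strike Asian and lookback puts of the Black–Scholes model. An estimator of $\mathbb Ef(W)$ now evaluates $f$ at continuous piecewise linear paths, with arbitrary knots. An evaluation at a path with $r$ linear pieces costs $r$. The other definitions are unchanged.

THEOREM 5.1. *The following hold for small $\varepsilon$.*

(i) *There is a monotone estimator of $\mathbb Ef(W)$ with error at most $\varepsilon$ and cost at most $C\varepsilon^{-2}\log^3(1/\varepsilon)$.*

(ii) *Let $\kappa\ge0$ and $k=\lfloor\kappa\rfloor+1$. The least cost of a convex estimator with defect at most $\kappa$ and error at most $\varepsilon$ lies between*

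$$c_\kappa\,\varepsilon^{-2-2/k}\log^{-3/k}(1/\varepsilon)\quad\text{and}\quad C_\kappa\,\varepsilon^{-2-2/k}\log^{1+1/k}(1/\varepsilon).$$

The order in (i) is the one that the usual multilevel allocation gives for this class, so here monotonicity costs only a constant factor.

PROOF. Let $W^n$ be the linear interpolation of $W$ with $n$ equal steps. The law of the maximum of a Brownian bridge gives

$$\mathbb P(\|W^n-W\|_\infty>u)\le2n\,e^{-2nu^2}. \tag{11}$$

For (i), take $\xi=W$ and $\xi_\ell=W^{m4^\ell}$. By (11), the probability in (5) is at most $3m4^Le^{-m/32}$. This is at most $2^{-3L}$ for $m=\lceil CL\rceil$, and Lemma 3.3 applies.

By (11), we also have $\mathbb E\|W^n-W\|_\infty^2\le C\log(2n)/n$. The upper bound in (ii) is then proved like Proposition 2.1, with $\varepsilon^{-2}\log(1/\varepsilon)$ in place of $\varepsilon^{-2}$ in the definitions of $n'$ and $N_\ell$.

For the lower bound, note that Lemmas 4.1 and 4.2 hold in any normed space. Take the parameters (7) and (8). For a path $x$, put

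$$y_i(x)=x(i/m)-x((i-1)/m),\qquad\theta_j(x)=1\wedge\frac{(\min_ij_iy_i(x))_+}{2a}.$$

These functions are $a^{-1}$-Lipschitz, and they satisfy (9) with $W$ in place of $Y^n_1$. Let $d_\ell(x)$ be the distance from $x$ to the piecewise linear paths with at most $\lambda_\ell^2$ pieces. Define

$$\chi_{0,j}=\theta_j,\qquad\chi_{\ell,j}=\min\{\theta_j,\ 32\lambda_1d_1,\ \dots,\ 32\lambda_\ell d_\ell\}.$$

Condition (T1) is clear.

To check (T2), write $\lambda=\lambda_\ell$ and divide $[0,1]$ into $4\lambda^2$ equal intervals. The deviations of $W$ from its chords at the midpoints are independent, with law $\mathcal N(0,1/(16\lambda^2))$. A path with at most $\lambda^2$ pieces is affine on at least $3\lambda^2$ of the intervals. So if $d_\ell(W)<1/(32\lambda)$, at least $3\lambda^2$ deviations are smaller than $1/(16\lambda)$ in absolute value. Each of these events has probability at most $1/4$. By Chebyshev's inequality,

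$$\mathbb P\big(32\lambda_\ell d_\ell(W)<1\big)\le\frac1{4\lambda_\ell^2}\le\eta^2.$$

Summing over $\ell$ and using (9) gives (T2).

Finally, each label in $S_\ell$ requires its own node, with more than $\lambda_\ell^2$ pieces. With probability at least $1/2$, the run on $f=0$ costs at most $2N$. On this event $|S_\ell|\le2N/\lambda_\ell^2\le s_\ell$ for all $\ell$, which is (T3).

Lemma 4.2 now gives (10) with $n_\varepsilon=\varepsilon^{-2}$. We conclude as in the case of $\mathcal C_0$. $\square$

**6. Conclusion.** A Monte Carlo estimator for diffusions can have any two of three properties: linearity, monotonicity and the cost $\varepsilon^{-2-o(1)}$. It cannot have all three. For linear methods the subtraction introduced in [14] is necessary, and each unit of negative mass buys exactly one level. Without linearity, coarse approximations can be used simply to skip computations.

Two questions remain open. First, for general Lipschitz coefficients our monotone estimator loses a factor $\exp(C\sqrt{\log(1/\varepsilon)})$, which comes from the constant $e^{Cp}$ in Lemma 2.1. We do not know whether it can be replaced by a power of the logarithm, as it can for additive noise and in Theorem 5.1. Second, Theorem 4.1 is a worst-case statement over all dimensions. It does not exclude faster positive rules for terminal payoffs in a fixed dimension, or under smoothness or ellipticity assumptions. Finally, our constants have not been optimized, and we make no claim about performance at moderate accuracies.

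## REFERENCES

[1] BAKHVALOV, N. S. (1959). On the approximate calculation of multiple integrals. *Vestnik Moskov. Univ. Ser. Mat. Mekh. Astronom. Fiz. Khim.* **4** 3–18.

[2] BEN ALAYA, M. and KEBAIER, A. (2015). Central limit theorem for the multilevel Monte Carlo Euler method. *Ann. Appl. Probab.* **25** 211–234.

[3] CREUTZIG, J., DEREICH, S., MÜLLER-GRONBACH, T. and RITTER, K. (2009). Infinite-dimensional quadrature and approximation of distributions. *Found. Comput. Math.* **9** 391–429.

[4] DEVROYE, L. (1986). *Non-Uniform Random Variate Generation.* Springer, New York.

[5] DUFFIE, D. and GLYNN, P. (1995). Efficient Monte Carlo simulation of security prices. *Ann. Appl. Probab.* **5** 897–905.

[6] ELFVERSON, D., HELLMAN, F. and MÅLQVIST, A. (2016). A multilevel Monte Carlo method for computing failure probabilities. *SIAM/ASA J. Uncertain. Quantif.* **4** 312–330.

[7] GILES, M. B. (2008). Multilevel Monte Carlo path simulation. *Oper. Res.* **56** 607–617.

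[8] GLEICH, A. and SCHMIDLER, S. C. (2026). Multilevel and sequential Monte Carlo for training-free diffusion guidance. arXiv:2601.21104.

[9] GODUNOV, S. K. (1959). A difference method for numerical calculation of discontinuous solutions of the equations of hydrodynamics. *Mat. Sb.* **47** 271–306.

[10] HAJI-ALI, A.-L., SPENCE, J. and TECKENTRUP, A. (2022). Adaptive multilevel Monte Carlo for probabilities. *SIAM J. Numer. Anal.* **60** 2125–2149.

[11] HEINE, K. and BURROWS, D. (2021). Multilevel bootstrap particle filter. arXiv:2104.08198.

[12] HEINRICH, S. (1998). Monte Carlo complexity of global solution of integral equations. *J. Complexity* **14** 151–175.

[13] JACOB, P. E. and THIERY, A. H. (2015). On nonnegative unbiased estimators. *Ann. Statist.* **43** 769–784.

[14] KEBAIER, A. (2005). Statistical Romberg extrapolation: A new variance reduction method and applications to option pricing. *Ann. Appl. Probab.* **15** 2681–2705.

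[15] ŁATUSZYŃSKI, K., KOSMIDIS, I., PAPASPILIOPOULOS, O. and ROBERTS, G. O. (2011). Simulating events of unknown probabilities via reverse time martingales. *Random Structures Algorithms* **38** 441–452.

[16] NEMIROVSKY, A. S. and YUDIN, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley, New York.

[17] NEUMAYER, S., SCHÄFER, M. and ULLRICH, T. (2026). Random nodes with positive weights: Richter–Tchakaloff rules and optimal positive quadrature. arXiv:2610.32699.

[18] NOBILE, F. and VANZAN, T. (2024). Multilevel quadrature formulae for the optimal control of random PDEs. arXiv:2407.06678.

[19] NOVAK, E. (1988). *Deterministic and Stochastic Error Bounds in Numerical Analysis. Lecture Notes in Math.* **1349**. Springer, Berlin.

[20] NOVAK, E. (1999). Intractability results for positive quadrature formulas and extremal problems for trigonometric polynomials. *J. Complexity* **15** 299–316.

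[21] PROPP, J. G. and WILSON, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.

[22] SAKS, M. and WIGDERSON, A. (1986). Probabilistic Boolean decision trees and the complexity of evaluating game trees. In *Proc. 27th IEEE Symposium on Foundations of Computer Science* 29–38.

[23] SCHUCHMAN, L. (1964). Dither signals and their effect on quantization noise. *IEEE Trans. Commun. Technol.* **12** 162–165.
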